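# A short proof of the Gaussian law for palindromic Toeplitz matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Massey, Miller and Sinsheimer proved that the spectral distribution of a random symmetric palindromic Toeplitz matrix converges almost surely to the standard Gaussian. We give a short, self-contained proof that needs only finite variance. We approximate each entry in $L^2$ by a smooth function of a Gaussian variable. The fourth-moment bound needed for almost sure convergence then follows from the fundamental theorem of calculus. There is no combinatorics, and no concentration theorem is quoted. When the entries have all moments, we also recover convergence of all spectral moments.

## 1. The theorem and earlier proofs

Let $b_0,b_1,\dots$ be i.i.d. real random variables with mean $0$ and variance $1$. For $N\ge2$ put $n=N-1$, and let $d(r)$ be the distance from the integer $r$ to $n\mathbb Z$. The $N\times N$ symmetric palindromic Toeplitz matrix is
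$$A_N=\big(b_{d(r-s)}\big)_{0\le r,s\le n}.$$
Its first row is $(b_0,b_1,b_2,\dots,b_2,b_1,b_0)$. Let $\mu_N$ be the empirical distribution of the eigenvalues of $A_N/\sqrt N$. Write $\gamma$ for the standard Gaussian measure and $\Phi$ for its distribution function.

**Theorem.**

**(a)** *Almost surely,*
$$\sup_{t\in\mathbb R}\big|\mu_N(-\infty,t]-\Phi(t)\big|\longrightarrow0 .$$
*Hence this convergence also holds in probability, in distribution and in expectation.*

**(b)** *If $b_0$ has finite moments of all orders, then for every integer $q\ge1$,*
$$\int x^q\,d\mu_N\longrightarrow\int x^q\,d\gamma\qquad\text{almost surely and in }L^1 .$$

For even $N$ and entries with all moments, (a) is the main theorem of Massey, Miller and Sinsheimer [MMS, Theorem 1.5]. They formulate their modes of convergence through the spectral moments, so we include (b) to cover that formulation too. The proof of (a) does not use (b).

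### Earlier proofs

*The moment method.* The proof in [MMS] expands traces and counts solutions of Diophantine systems. For almost sure convergence it adapts a further count, for products of four traces, from Hammond and Miller [HM]. Bose and Sen [BS], building on Bryc, Dembo and Jiang [BDJ], streamlined the counting and reached finite variance by truncation.

*Normal approximation of pairs of eigenvalues.* Bose and Mitra [BM] proved convergence in probability for the closely related symmetric circulants, assuming a third moment. Bercu and Bryc [BB] state an almost sure version for independent entries with bounded third moments. In the arXiv version, the last step applies a strong law of Lyons, stated for a single sequence, to a triangular array. That step needs a further argument, because for an array even a variance bound $O(1/N)$ does not by itself imply almost sure convergence.

*Concentration of measure.* The shortest earlier route I know is that of Meckes [Me], written for nonsymmetric circulants. He finds the mean spectral measure by the central limit theorem and controls fluctuations by concentration, as in Guionnet and Zeitouni [GZ]. His entries must be bounded or satisfy a transportation inequality. To obtain (a) in this way, one needs three ingredients for the fluctuations:

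1. a truncation argument reducing to bounded entries;
2. a decomposition of test functions into differences of convex Lipschitz functions;
3. Talagrand's concentration inequality for convex functions [T].

### What is new

The contribution is the proof, not the statement. We keep the split into mean and fluctuation, but change the approximation in item 1. Instead of approximating the entries by bounded variables, we approximate them by *smooth functions of Gaussian variables*. This costs no more than truncation. It removes item 2, and it replaces Talagrand's theorem by a few lines of calculus. The outcome is Lemma 2, a strong law for Lipschitz functions that needs neither convexity nor boundedness.

The components are classical. Lemma 1 is the rotation argument of Maurey and Pisier [P]. Transferring Gaussian concentration through coordinatewise Lipschitz maps is standard [P, L]. Controlling an $L^2$ perturbation by the strong law is familiar from truncation arguments such as that of [BDJ]. The comparison with a circulant appears in [MMS, §4], and the use of its explicit eigenvalues in [BM].

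All of these are proved below. The only probabilistic limit theorems we quote are the strong law of large numbers and Lévy's continuity theorem.

## 2. A strong law for Lipschitz functions

Throughout, $|\cdot|$ is the Euclidean norm.

**Lemma 1.** *Let $g$ be a standard Gaussian vector in $\mathbb R^N$, and let $H:\mathbb R^N\to\mathbb R$ be $C^1$ with polynomially bounded gradient. Then*
$$\mathbb E|H(g)-\mathbb EH(g)|^4\le20\,\mathbb E|\nabla H(g)|^4 .$$

*Proof.* Let $g'$ be an independent copy of $g$. For each $\theta$, the vectors
$$g_\theta=g\cos\theta+g'\sin\theta,\qquad \dot g_\theta=-g\sin\theta+g'\cos\theta$$
are again independent standard Gaussians. So, given $g_\theta$, the variable $\nabla H(g_\theta)\cdot\dot g_\theta$ is a centred Gaussian with fourth moment $3|\nabla H(g_\theta)|^4$. By the inequalities of Jensen and Hölder,
$$\mathbb E|H(g)-\mathbb EH(g)|^4\le\mathbb E|H(g')-H(g)|^4
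=\mathbb E\Big|\int_0^{\pi/2}\nabla H(g_\theta)\cdot\dot g_\theta\,d\theta\Big|^4
\le3\Big(\frac\pi2\Big)^4\mathbb E|\nabla H(g)|^4 .$$
Finally, $3(\pi/2)^4<20$. ∎

A function on $\mathbb R^N$ is evaluated at an infinite sequence by using its first $N$ terms.

**Lemma 2.** *Let $b=(b_0,b_1,\dots)$ be i.i.d. with $\mathbb Eb_0^2<\infty$. Let $F_N:\mathbb R^N\to\mathbb R$ be $C^1$ functions such that, for a constant $L>0$,*
$$|F_N(x)-F_N(y)|\le L|x-y|/\sqrt N .$$
*Then $F_N(b)-\mathbb EF_N(b)\to0$ almost surely.*

*Proof.* The claim depends only on the law of the sequence $b$. We may therefore take $b_j=h(g_j)$, where the $g_j$ are independent standard Gaussians, $h=Q\circ\Phi$, and $Q$ is the quantile function of $b_0$.

Fix $\varepsilon>0$. Since $h\in L^2(\gamma)$, there is a smooth compactly supported $\tilde h$ with $\|h-\tilde h\|_{L^2(\gamma)}<\varepsilon$. Put $\tilde b_j=\tilde h(g_j)$ and $K=\sup|\tilde h'|$.

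As a function of $(g_0,\dots,g_{N-1})$, the variable $F_N(\tilde b)$ has gradient of norm at most $LK/\sqrt N$. By Lemma 1,
$$\mathbb E\sum_N\big|F_N(\tilde b)-\mathbb EF_N(\tilde b)\big|^4\le\sum_N\frac{20(LK)^4}{N^2}<\infty .$$
Hence $F_N(\tilde b)-\mathbb EF_N(\tilde b)\to0$ almost surely. Moreover,
$$|F_N(b)-F_N(\tilde b)|\le L\Big(\frac1N\sum_{j<N}(b_j-\tilde b_j)^2\Big)^{1/2}.$$
The right side has expectation at most $L\varepsilon$. By the strong law, it converges almost surely to a limit that is at most $L\varepsilon$. Therefore $\limsup_N|F_N(b)-\mathbb EF_N(b)|\le2L\varepsilon$ almost surely. Let $\varepsilon\to0$ along a sequence. ∎

The function $h$ need not be continuous, so discrete laws such as random signs are covered.

## 3. Proof of (a)

**Step 1: the eigenvalues.** Delete the last row and column of $A_N$ to obtain an $n\times n$ matrix $C_N$. Let $\nu_N$ be the empirical distribution of the eigenvalues of $C_N/\sqrt N$.

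The number of eigenvalues of a symmetric matrix $B$ exceeding $t$ is the largest dimension of a subspace on which the form $B-tI$ is positive definite. Restriction to a hyperplane lowers this number by $0$ or $1$ (Cauchy interlacing). So the distribution functions of $\mu_N$ and $\nu_N$ differ by at most $1/N$, and it suffices to treat $\nu_N$.

The matrix $C_N$ is a symmetric circulant, with eigenvectors $(e^{2\pi ikr/n})_{0\le r<n}$. The eigenvalues of $C_N/\sqrt N$ are thus $\lambda_k(b)$ for $0\le k<n$, where $\lambda_k$ is the linear form
$$\lambda_k(x)=\frac1{\sqrt N}\sum_{r=0}^{n-1}x_{d(r)}\cos\frac{2\pi kr}n=:\sum_{j<N}u_{kj}x_j .$$
Each index $0<j<n/2$ occurs twice in the first sum, with the same cosine. The index $0$ occurs once, as does $n/2$ when $n$ is even. Hence
$$|u_{kj}|\le\frac2{\sqrt N},\tag{1}$$
and, uniformly in $k\notin\{0,n/2\}$,
$$\sum_ju_{kj}^2=\frac2N\sum_{r=0}^{n-1}\cos^2\frac{2\pi kr}n+O(1/N)=1+O(1/N).\tag{2}$$
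The sum of the squared eigenvalues of a symmetric matrix is the sum of its squared entries. So, for every $x\in\mathbb R^N$,
$$\frac1n\sum_k\lambda_k(x)^2=\frac1N\sum_{r=0}^{n-1}x_{d(r)}^2\le\frac2N|x|^2.\tag{3}$$

**Step 2: the mean.** The characteristic function of $b_0$ satisfies $\psi(s)=\exp(-s^2/2+o(s^2))$ as $s\to0$. By (1) and (2), for fixed $t$,
$$\mathbb Ee^{it\lambda_k(b)}=\prod_j\psi(tu_{kj})\longrightarrow e^{-t^2/2}$$
uniformly in $k\notin\{0,n/2\}$. Averaging over $k$ and applying Lévy's theorem gives $\mathbb E\nu_N\to\gamma$ weakly.

**Step 3: the fluctuation.** Let $f$ be a bounded $C^1$ function with bounded derivative, and set
$$F_N(x)=\frac1n\sum_kf(\lambda_k(x)),\qquad\text{so that}\qquad F_N(b)=\int f\,d\nu_N .$$
By Cauchy–Schwarz and (3),
$$|F_N(x)-F_N(y)|\le\|f'\|_\infty\Big(\frac1n\sum_k\lambda_k(x-y)^2\Big)^{1/2}\le\sqrt2\,\|f'\|_\infty\frac{|x-y|}{\sqrt N}.$$
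Lemma 2 and Step 2 now give $\int f\,d\nu_N\to\int f\,d\gamma$ almost surely.

For each pair of rationals $s<t$, apply this to one $f$ with $\mathbf 1_{(-\infty,s]}\le f\le\mathbf 1_{(-\infty,t]}$. Outside a single null set, the distribution functions of $\nu_N$ then converge to $\Phi$ at every point. The convergence is uniform because $\Phi$ is a continuous distribution function. This proves (a). ∎

## 4. Proof of (b)

Assume that $b_0$ has all moments. Part (a) has identified the limit, so only upper bounds are needed. We show that, for every even $p\ge2$,
$$\sup_N\int x^p\,d\mu_N<\infty\ \text{ almost surely},\qquad\sup_N\mathbb E\int x^p\,d\mu_N<\infty.\tag{4}$$
This suffices. Weak convergence and the first bound with $p>q$ give almost sure convergence of the $q$-th moment. The second bound with $p=2q$ shows that $\int x^q\,d\mu_N$ is bounded in $L^2$, so the convergence also holds in $L^1$.

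**Reduction to the circulant.** The last row and column of $A_N$ repeat the first. Thus $v^{\mathsf T}A_Nv=w^{\mathsf T}C_Nw$, where $w=(v_0+v_n,v_1,\dots,v_{n-1})$. Since $|w|^2\le2|v|^2$, the operator norms satisfy $\|A_N\|\le2\|C_N\|$.

For $t>0$, let $m_B(t)$ count the eigenvalues of $B$ of modulus greater than $t$. Interlacing gives $m_{A_N}(t)\le m_{C_N}(t)+2$. The norm bound gives $m_{C_N}(t/2)\ge1$ whenever $m_{A_N}(t)\ge1$. Hence $m_{A_N}(t)\le3m_{C_N}(t/2)$. Integrating against $pt^{p-1}\,dt$ and normalizing yields
$$\int x^p\,d\mu_N\le3\cdot2^pZ_N(b),\qquad\text{where}\quad Z_N(x)=\frac1n\sum_k\lambda_k(x)^p .$$
Since $\sum_N N^{-3/2}<\infty$, both bounds in (4) follow once we find a constant $M$ with
$$\mathbb E\,(Z_N(b)-M)_+^4=O(N^{-3/2}).\tag{5}$$
Implied constants below depend only on $p$ and the law of $b_0$.

**Proof of (5).** We use the standard Gaussian symmetrization. Let $b'$ be an independent copy of $b$, and let $g$ be a standard Gaussian vector independent of both. Put
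$$a_j=\sqrt{\pi/2}\,(b_j-b_j'),\qquad ag=(a_jg_j)_{j<N},\qquad\sigma_j=\operatorname{sign}g_j .$$
We have $b=\mathbb E[b-b'\mid b]$. Also, $(b_j-b_j')_{j<N}$ has the same law as
$$\big(\sigma_j(b_j-b_j')\big)_{j<N}=\mathbb E[ag\mid b,b',\sigma].$$
The function $(Z_N-M)_+^4$ is convex, so two applications of Jensen's inequality give
$$\mathbb E\,(Z_N(b)-M)_+^4\le\mathbb E\,(Z_N(ag)-M)_+^4.\tag{6}$$

Condition on $a$, and write $\mathbb E_g$ for expectation over $g$. Put $H(g)=Z_N(ag)$ and $\alpha=\max_{j<N}|a_j|$. By (1), each $\lambda_k(ag)$ is a centred Gaussian with variance at most $\frac4N\sum_{j<N}a_j^2\le4\alpha^2$. Consequently,
$$\mathbb E_gH\le2^p(p-1)!!\Big(\frac1N\sum_{j<N}a_j^2\Big)^{p/2}\le T_N:=\frac{2^p(p-1)!!}N\sum_{j<N}a_j^p .$$
Take $M=\mathbb ET_N$, which does not depend on $N$. Then
$$H-M\le(H-\mathbb E_gH)+(T_N-\mathbb ET_N).\tag{7}$$
The last term is an average of $N$ centred i.i.d. variables with all moments, so its fourth moment is $O(N^{-2})$.

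For the first term, note that $\nabla Z_N(x)\cdot v=\frac pn\sum_k\lambda_k(x)^{p-1}\lambda_k(v)$. Cauchy–Schwarz and (3) give
$$|\nabla H(g)|^4\le\frac{4p^4\alpha^4}{N^2}\Big(\frac1n\sum_k\lambda_k(ag)^{2p-2}\Big)^2\le\frac{4p^4\alpha^4}{N^2}\cdot\frac1n\sum_k\lambda_k(ag)^{4p-4}.$$
By Lemma 1, $\mathbb E_g|H-\mathbb E_gH|^4=O(\alpha^{4p}/N^2)$. Finally,
$$\mathbb E\alpha^{4p}\le(\mathbb E\alpha^{8p})^{1/2}\le(N\,\mathbb Ea_0^{8p})^{1/2}=O(N^{1/2}).$$
So the first term on the right of (7) has fourth moment $O(N^{-3/2})$. With (6), this proves (5), and hence (b). ∎

**Remark (other couplings).** As in [MMS], we built all the $A_N$ from one sequence. If the entries have all moments, the theorem holds for any joint law of the matrices $A_N$, for instance when each is sampled afresh. In Lemma 2, replace the strong law by the $O(N^{-2})$ fourth-moment bound for the centred average of the variables $(b_j-\tilde b_j)^2$. This gives
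$$\sum_N\mathbb P\big(|F_N(b)-\mathbb EF_N(b)|>3L\varepsilon\big)<\infty .$$
Both this estimate and (5) involve only the law of each individual $A_N$, so the Borel–Cantelli lemma applies under any coupling.

## References

[BB] B. Bercu and W. Bryc, *Asymptotic results for empirical measures of weighted sums of independent random variables*, Electron. Commun. Probab. 12 (2007), 184–199; arXiv:math/0607687.

[BDJ] W. Bryc, A. Dembo and T. Jiang, *Spectral measure of large random Hankel, Markov and Toeplitz matrices*, Ann. Probab. 34 (2006), 1–38.

[BM] A. Bose and J. Mitra, *Limiting spectral distribution of a special circulant*, Statist. Probab. Lett. 60 (2002), 111–120.

[BS] A. Bose and A. Sen, *Another look at the moment method for large dimensional random matrices*, Electron. J. Probab. 13 (2008), 588–628.

[GZ] A. Guionnet and O. Zeitouni, *Concentration of the spectral measure for large matrices*, Electron. Commun. Probab. 5 (2000), 119–136.

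[HM] C. Hammond and S. J. Miller, *Distribution of eigenvalues for the ensemble of real symmetric Toeplitz matrices*, J. Theoret. Probab. 18 (2005), 537–566.

[L] M. Ledoux, *The Concentration of Measure Phenomenon*, Math. Surveys Monogr. 89, Amer. Math. Soc., 2001.

[Me] M. W. Meckes, *Some results on random circulant matrices*, in High Dimensional Probability V: The Luminy Volume, IMS Collections 5 (2009), 213–223; arXiv:0902.2472.

[MMS] A. Massey, S. J. Miller and J. Sinsheimer, *Distribution of eigenvalues of real symmetric palindromic Toeplitz matrices and circulant matrices*, J. Theoret. Probab. 20 (2007), 637–662.

[P] G. Pisier, *Probabilistic methods in the geometry of Banach spaces*, in Probability and Analysis (Varenna, 1985), Lecture Notes in Math. 1206, Springer, 1986, 167–241.

[T] M. Talagrand, *Concentration of measure and isoperimetric inequalities in product spaces*, Publ. Math. IHÉS 81 (1995), 73–205.
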